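\documentclass[aps,prd,onecolumn,groupedaddress]{revtex4}
\usepackage{amssymb,amsmath,latexsym,amsfonts}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\begin{document}

\title{Effective quantum mechanics of a bouncing particle and its least possible dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moments of a quantum particle that falls in a constant gravitational field and bounces on a mirror. The known solution of the momentous effective equations leaves out the action of the mirror on the dispersions. We include it. Between bounces we obtain the moments of every order, with an error smaller than any power of the semiclassical parameter. We also obtain the first and second moments with an error that is uniform in time. We then minimize the time average of the position variance over all states of a given large mean energy. For a time $T$ that covers $\nu$ whole periods and is short compared with the revival time, the minimum is asymptotically $\hbar T\sqrt{1+2/\nu^2}/(6\sqrt3\,m)$, which tends to one third of the limit for free fall. Far beyond the revival time it is $4/45-128/(63\pi^4)$ times the squared height of the bounce, and three consecutive levels with populations $16:31:16$ attain it.
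\end{abstract}

\maketitle

\section{Introduction}

A classical particle has a trajectory. A quantum particle has at best a mean position surrounded by a band of uncertainty, and the band resembles a trajectory only while it stays narrow. Momentous effective quantum mechanics makes this picture quantitative by treating expectation values and dispersions as dynamical variables \cite{Balle,Bojo}. Two questions then arise for any system: how the band of a given state evolves, and how narrow it can be kept by choosing the state well.

Chac\'on-Acosta, Hern\'andez-Hern\'andez and Vel\'azquez applied the method to the bouncing ball \cite{CHV}. They solved the equations for the second moments in a linear potential and repeated the solution in each period, obtaining a band that always surrounds the classical trajectory. Their equations contain no contribution from the mirror, so the solution applies only until the first bounce.

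In this work we address both questions with the mirror in place. Let $z=\langle\hat H\rangle/mg$ be the height of the bounce, $T_c=2\sqrt{2z/g}$ the classical period and $T_r=8mz^2/\pi\hbar$ the revival time. Let $M$ be the infimum, over all states of that mean energy, of the position variance averaged over a time $T$. Our main result is that, in the limit of large quantum numbers,
\begin{align}
M&\sim\frac{\hbar T}{6\sqrt3\,m}\sqrt{1+\frac{2}{\nu^2}}, && T=\nu T_c\ll T_r,\quad \nu=1,2,\dots,\label{main1}\\
M&\sim\left(\frac4{45}-\frac{128}{63\pi^4}\right)z^2, && T\gg T_r .\label{main2}
\end{align}
Here $\sim$ means that the ratio tends to one. Each formula is both a lower bound for every state and a value reached by explicit states. Non-integer $\nu$ is covered by Eq. (\ref{short}).

In section \ref{review} we collect what is needed about the classical and quantum bounce. In section \ref{moments} we solve for the moments, and in section \ref{least} we prove (\ref{main1}) and (\ref{main2}).

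\section{Particle above a mirror in a gravitational potential and scaling}\label{review}

We measure lengths in $l_g=(\hbar^2/2gm^2)^{1/3}$, energies in $E_g=mgl_g$ and times in $\hbar/E_g$. Then $H=p^2+x$ on $x>0$, the energy $E$ equals the height of the bounce, $T_c=2\sqrt E$ and $T_r=4E^2/\pi$. The semiclassical limit is $E\to\infty$. We omit hats on operators, and $C,c$ denote positive constants whose values may change from line to line.

\subsection{Classical bounce}

Let $X$ and $Q$ be the functions of period one given on $[0,1)$ by $X(s)=4s(1-s)$ and $Q(s)=1-2s$. The motion with initial phase $s_0\in[0,1)$ is
\begin{equation}
x=EX(\varphi),\qquad p=\sqrt E\,Q(\varphi),\qquad \varphi=s_0+\frac{t}{2\sqrt E}.
\end{equation}
The Fourier coefficients are $X_0=2/3$, $Q_0=0$, and $X_k=-2/\pi^2k^2$, $Q_k=-i/\pi k$ for $k\neq0$.

Write $q=Q(\varphi)$ and $q_0=Q(s_0)$, and let $j=\lfloor\varphi\rfloor$ count the bounces. A small change of the initial data moves the particle by $4Eq\,\delta s_0+b\,\delta E$, where
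\begin{equation}\label{b}
b=X(\varphi)-2q(\varphi-s_0)=1-(2j+q_0)q .
\end{equation}
With a bar for the average over $s_0\le\varphi\le s_0+\nu$, define
\begin{equation}\label{Gram}
\Gamma(\nu,s_0)=\overline{q^2}\;\overline{b^2}-\big(\overline{qb}\big)^2,\qquad D(\nu)=\min_{s_0}\Gamma(\nu,s_0).
\end{equation}
The determinant $\Gamma$ does not change if a multiple of $q$ is added to $b$, so we may replace $b$ by $1-(2j-\nu)q$. For integer $\nu$, $q$ is uniformly distributed on $[-1,1]$. At fixed $q$, the number $2j-\nu$ has mean $\mathrm{sign}(q-q_0)$ and variance $(\nu^2-1)/3$. The three averages in (\ref{Gram}) are then $1/3$, $q_0^2+(\nu^2+2)/9$ and $q_0^3/3$, so that
\begin{equation}\label{D}
\Gamma=\frac{\nu^2+2}{27}+\frac{q_0^2}{3}-\frac{q_0^6}{9},\qquad D(\nu)=\frac{\nu^2+2}{27}\qquad(\nu=1,2,\dots).
\end{equation}
The minimum corresponds to release from rest.

For real $\nu>0$, $D$ is continuous, and it is positive because $q$ and $b$ are linearly independent on every interval. Also $\nu^2D(\nu)$ is nondecreasing, because an unnormalized Gram matrix grows with the interval. Hence $D(\nu)\sim\nu^2/27$ as $\nu\to\infty$.

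\subsection{Quantum bounce}

The mirror imposes $\psi(0)=0$. The normalized eigenfunctions are $\psi_n(x)=\Ai(x-E_n)/\Ai'(-E_n)$, where $-E_n$ is the $n$th zero of $\Ai$. One has $E_n=\sigma^{2/3}[1+5/(48\sigma^2)+O(\sigma^{-4})]$ with $\sigma=3\pi(4n-1)/8$ (Ref. \cite{DLMF}, Sec. 9.9). Thus the gaps $\omega_n=E_{n+1}-E_n$ satisfy
\begin{equation}\label{gaps}
\omega_n=\frac{\pi}{\sqrt{E_n}}+O(E_n^{-2}),\qquad \omega_{n+1}-\omega_n=-\frac{\pi^2}{2E_n^2}+O(E_n^{-7/2}).
\end{equation}
The matrix elements are known exactly \cite{Good,BR}. With our choice of signs, $x_{nn}=2E_n/3$, $(x^2)_{nn}=8E_n^2/15$, $p_{nn}=0$, and for $n\ne l$
\begin{equation}\label{matrix}
x_{nl}=-\frac{2}{(E_n-E_l)^2},\qquad (x^2)_{nl}=-\frac{24}{(E_n-E_l)^4},\qquad p_{nl}=-\frac{i}{E_n-E_l}.
\end{equation}

We also need the smooth phase $\theta(e)$ defined by $\tan\theta=\Ai(-e)/\Bi(-e)$. It satisfies $\theta(E_n)\in\pi\mathbb Z$ and (Ref. \cite{DLMF}, Sec. 9.8)
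\begin{equation}\label{tau}
\tau(e)\equiv2\theta'(e)=\frac{2}{\pi[\Ai^2(-e)+\Bi^2(-e)]}=2\sqrt e\left(1+\frac5{32e^3}+\dots\right),\qquad e\to+\infty .
\end{equation}
This expansion can be differentiated, and $\tau$ decays rapidly with all its derivatives as $e\to-\infty$.

Gea-Banacloche described the collapse and revival of Gaussian packets in this system \cite{Julio}. Doncheski and Robinett computed their uncertainties numerically \cite{DR}. They saw that the packet contracts as it rises, that a periodic continuation of the free spreading law gets steadily worse, and that the momentum uncertainty grows in steps. The force of the mirror in the Ehrenfest equations is treated in \cite{MM,Sung}. The description of a reflection by the Airy phase underlies the Airy--Poisson formula used for dispersive estimates \cite{Iva}, and Guyomard, Reynaud and Clad\'e have used it to build an image wave for a single bounce \cite{GRC}. Rigorous semiclassical limits through collapse and revival are known for coherent states on a circle and in a box \cite{TV}. Bounds on the position variance that hold for all states are known for free masses and oscillators \cite{Yuen,Roy}, whose Heisenberg equations are linear. We know of no such sharp bound for the bouncer.

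\section{Momentous effective formulation of the bouncing particle}\label{moments}

The quantum variables are the Weyl ordered moments
\begin{equation}
G^{a,b}=\big\langle(p-\langle p\rangle)^a(x-\langle x\rangle)^b\big\rangle_{\rm Weyl},
\end{equation}
with $p=-i\partial_x$. We write $\Delta A$ for the standard deviation of an observable $A$, so that $G^{0,2}=(\Delta x)^2$. The force of the mirror involves the derivative of the wave function at $x=0$ \cite{MM}, and the equations for the second moments no longer close. We therefore work with the operators themselves.

\subsection{Moments between bounces}

We use the image idea of \cite{Iva,GRC} and control its error after many bounces. Let $H_0=p^2+x$ on the whole line. The Airy transform $(\mathcal Av)(e)=\int\Ai(x-e)v(x)\,dx$ is a Fourier multiplier with a cubic phase. It is unitary, preserves the Schwartz space, and turns $H_0$ into $e$ and $p$ into $-i\partial_e$. For a Schwartz function $v$ put
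\begin{equation}
\mathcal Rv=\sum_n\frac{(\mathcal Av)(E_n)}{\Ai'(-E_n)}\,\psi_n .
\end{equation}
The coefficients decay faster than any power of $n$, while each Schwartz seminorm of $\psi_n$ on $x>0$ grows at most polynomially. So $e^{-itH}\mathcal R$ is continuous in these seminorms, uniformly in $t$. If $v$ is supported in $x>0$, then $\mathcal Rv=v$. Since $e^{2i\theta(E_n)}=1$, for every integer $j$ we have
\begin{equation}\label{image}
e^{-itH}\mathcal R=\mathcal R\,e^{-itH_0+2ij\theta(H_0)} .
\end{equation}

Fix a normalized Schwartz profile $u(y)$, with $y=x-x_0$, and let $u_0(x)=u(x-x_0)$. The initial state is $\zeta u_0$, normalized, where $\zeta$ is smooth and equals $0$ for $x\le1$ and $1$ for $x\ge2$. Let $j$, $P=2j\sqrt{x_0}-t=\sqrt{x_0}\,q$ and $x_c=x_0-P^2$ be the number of bounces, the momentum and the height of a classical particle dropped from $x_0$. We fix $0<\eta\le1/2$ and consider the times at which
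\begin{equation}\label{range}
j\le x_0^{1-\eta},\qquad x_c\ge\eta x_0 .
\end{equation}

Let $v=e^{-itH_0+2ij\theta(H_0)}u_0$ and $h=p^2+y$. In the Airy representation one reads off that momentum and position in the state $v$ are represented, in the fixed state $u$, by
\begin{equation}\label{Heis}
p_t=p-t+j\,\tau(x_0+h),\qquad x_t=x_0+h-p_t^2 .
\end{equation}
By (\ref{tau}), the function $\tau(x_0+e)-2\sqrt{x_0}$ and each of its derivatives are bounded by $C(1+|e|)/\sqrt{x_0}$. As maps of the Schwartz space, therefore, $\Pi=p_t-P$ is $O(x_0^{1/2-\eta})$, and $x_t-x_c=h-2P\Pi-\Pi^2$ is $O(x_0^{1-\eta})$. It follows that
\begin{equation}
\|(x-x_c)^Np^rv\|\le C_{N,r}\,x_0^{N(1-\eta)+r/2}\qquad\text{for all }N,r.
\end{equation}
For $x\le2$ we have $|x-x_c|\ge c(x_0+|x|)$. Hence every seminorm of $(1-\zeta)v$ is $O(x_0^{-\infty})$, meaning smaller than any power of $1/x_0$. The same is true of $(1-\zeta)u_0$. Up to errors of this size, (\ref{image}) gives
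\begin{equation}
e^{-itH}\zeta u_0\simeq e^{-itH}\mathcal Ru_0=\mathcal Rv\simeq\mathcal R\zeta v=\zeta v .
\end{equation}
We conclude that \emph{throughout the range (\ref{range}), the means and every moment $G^{a,b}$ are those of the operators (\ref{Heis}) in the state $u$, up to $O(x_0^{-\infty})$}.

For $j=0$ this is the free fall solved in \cite{CHV}. To compare at later times, take their initial condition, a real Gaussian with $\langle y^2\rangle=\alpha$ and $\langle p^2\rangle=1/4\alpha$. Expanding $\tau$ gives
\begin{align}
p_t-P&=p+jh/\sqrt{x_0}+O(jx_0^{-3/2}),\nonumber\\
x_t-x_c&=(1-2jq)\,y-2\sqrt{x_0}\,q\,p-2jq\,p^2+O\big(j/\sqrt{x_0}+j^2/x_0\big).
\end{align}
By parity and the reality of $u$, the symmetrized covariances of $y$, $p$ and $p^2$ vanish. The variance of $p^2$ is $1/8\alpha^2$. Thus, for $j\ge1$,
\begin{align}
\Delta x&=\left[\alpha(1-2jq)^2+\frac{x_0q^2}{\alpha}+\frac{j^2q^2}{2\alpha^2}\right]^{1/2}+O\!\left(\frac j{\sqrt{x_0}}+\frac{j^2}{x_0}\right),\label{dx}\\
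\Delta p&=\left[\frac1{4\alpha}+\frac{j^2}{x_0}\left(\alpha+\frac1{8\alpha^2}\right)\right]^{1/2}+O\big(jx_0^{-3/2}\big).\label{dp}
\end{align}
The dispersions are therefore not periodic. The band narrows near the top of each flight, it widens from one flight to the next, and $\Delta p$ rises by a step at each bounce. These are the three features seen numerically in \cite{DR}.

\subsection{Moments at all times}

To cover contact with the mirror, the collapse and the revivals, we map $\psi=\sum c_n\psi_n$ isometrically to the function
\begin{equation}
(J\psi)(s)=\sum_{n\ge1}c_ne^{2\pi ins}
\end{equation}
on the circle. Heisenberg's correspondence between matrix elements and Fourier coefficients suggests that $x$ acts as $X(s)H$. We show that the difference is a bounded operator. Here and below we use Young's inequality: a matrix whose $(n,l)$ entry has norm at most $\kappa_{n-l}$ has operator norm at most $\sum_k\kappa_k$.

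Let $n,l\ge1$, $k=n-l\neq0$ and $\rho=(E_n-E_l)/k$. The number $\rho$ is an average of the gaps $\omega_i$ between the two levels, and $\pi^2/\omega_i^2=E_i+O(\omega_i)$ by (\ref{gaps}). Therefore
\begin{equation}\label{rho}
|\pi^2/\rho^2-E_l|\le C|E_n-E_l|\le C|k|^{2/3},
\end{equation}
and (\ref{matrix}) gives
\begin{equation}\label{entry}
|x_{nl}-X_kE_l|\le C|k|^{-4/3}.
\end{equation}
On the diagonal the difference is zero. For $n\le0$ we set $x_{nl}=0$, and (\ref{entry}) still holds because $E_l\le C|k|^{2/3}$. Summing over $k$,
\begin{equation}\label{rotor}
\|Jx\psi-X\,JH\psi\|\le C\|\psi\| .
\end{equation}
This extends from finite sums to the domain of $H$ by closure. In particular $\|x\psi\|\le\|H\psi\|+C\|\psi\|$.

For the momentum, (\ref{rho}) gives $|p_{nl}-Q_k\sqrt{E_l}|\le C\rho^2\le C\max(n,l)^{-2/3}$. Including the rows $n\le0$, the $l$th column of this difference has squared norm at most $Cl^{-1/3}\le C\omega_l$. Let $\psi$ be normalized, $\bar E=\langle H\rangle$ and $\lambda=1+\Delta H$. By the Schwarz inequality,
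\begin{equation}
\Big(\sum_l|c_l|\sqrt{\omega_l}\Big)^2\le2\sum_l\frac{\omega_l}{1+(E_l-\bar E)^2/\lambda^2}\le C\lambda .
\end{equation}
Since also $\|(\sqrt H-\sqrt{\bar E})\psi\|^2\le\Delta H$, we obtain
\begin{equation}
\|Jx\psi-\bar EXJ\psi\|\le C\lambda,\qquad \|Jp\psi-\sqrt{\bar E}\,QJ\psi\|\le C\sqrt\lambda .
\end{equation}
Both $\bar E$ and $\lambda$ are conserved. Consequently, \emph{for every state with finite $\Delta H$ and for all $t$},
\begin{equation}\label{alltimes}
\begin{aligned}
\langle x\rangle&=\bar E\langle X\rangle+O(\lambda), &\quad \Delta x&=\bar E\,\Delta X+O(\lambda),\\
\langle p\rangle&=\sqrt{\bar E}\langle Q\rangle+O(\sqrt\lambda), & \Delta p&=\sqrt{\bar E}\,\Delta Q+O(\sqrt\lambda),
\end{aligned}
\end{equation}
and $G^{1,1}=\bar E^{3/2}\,\mathrm{Cov}(X,Q)+O(\bar E\sqrt\lambda+\lambda^{3/2})$. The constants are absolute, and the averages on the right are taken with the density $|\sum_nc_ne^{2\pi ins-iE_nt}|^2$. For the packets of the previous subsection $\lambda=O(1)$, so the error in the band stays of order $l_g$ forever.

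\section{Least dispersion of the bouncing particle}\label{least}

We now optimize over the state. Define
\begin{equation}
V(\psi,T)=\frac1T\int_0^TG^{0,2}(t)\,dt,\qquad M(E,T)=\inf_\psi V(\psi,T).
\end{equation}
The infimum runs over all normalized $\psi$ in the domain of $H$ with $|\bar E-E|\le1$. We assume nothing about the shape of the state or the size of $\Delta H$. Limits are taken along sequences with $E\to\infty$, and $T$ may depend on $E$.

\subsection{Localization in energy}

We first show that a small $V$ restricts the energy distribution. By (\ref{matrix}), the relation $d^2(x^2)/dt^2=8H-12x$ holds with no contribution from the mirror. Let $\gamma(t)=\gamma_0(t/T)/T$, where $\gamma_0$ is smooth, supported in $(0,1)$ and of unit integral. For $\xi,\psi$ in the domain of $H$, evolving as $\xi_t,\psi_t$, two integrations by parts give
\begin{equation}
8\langle\xi,H\psi\rangle=\int\big[12\gamma\,\langle\xi_t,x\psi_t\rangle+\gamma''\langle x\xi_t,x\psi_t\rangle\big]dt .
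\end{equation}
Write $\bar x=\langle x\rangle_t$, so that $0\le\bar x\le\bar E$. If $\xi\perp\psi$, the two products in the integral equal $\langle\xi_t,(x-\bar x)\psi_t\rangle$ and $\langle(x+\bar x)\xi_t,(x-\bar x)\psi_t\rangle$.

For $R\ge1$, let $\psi'$ be the part of $\psi$ with $E_n\le R\bar E$, and choose $\xi=\psi'-\|\psi'\|^2\psi$. Markov's inequality gives $\|\xi\|^2\le1/R$, and (\ref{rotor}) gives $\|(x+\bar x)\xi_t\|\le CR\bar E+\Delta x$. Therefore
\begin{equation}\label{tail}
\sum_{E_n>R\bar E}|c_n|^2(E_n-\bar E)=|\langle\xi,H\psi\rangle|\le C\sqrt V\left[\frac1{\sqrt R}+\frac{R\bar E+\sqrt V}{T^2}\right].
\end{equation}
For $R=1$ the left side is $\frac12\langle|H-\bar E|\rangle$.

Next we cut the state into pieces, in the manner of the IMS localization formula \cite{CFKS}. For a large integer $L$, let $\chi_r$ be proportional to $\chi(r/L)$, where $\chi$ is a fixed smooth real bump supported in $(-1,1)$, and normalize so that $\sum_r\chi_r^2=1$. The first and second differences of this sequence have $\ell^2$ norms $O(L^{-1})$ and $O(L^{-2})$. Let $\chi^{(a)}$ multiply $c_n$ by $\chi_{n-a}$, and write $\chi^{(a)}\psi=\sqrt{\mu_a}\,\psi^{(a)}$ with $\psi^{(a)}$ normalized. Then $\sum_a\mu_a=1$.

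Let $I$ be a set of centers $a$ whose windows contain only energies below $E_*$. The $(n,l)$ entry of the family of commutators $([x,\chi^{(a)}])_{a\in I}$ is a vector in $\ell^2(I)$. It vanishes unless $k\ne0$ and $\min(E_n,E_l)\le E_*$. By (\ref{entry}) and the symmetry of $x_{nl}$, its norm is at most
\begin{equation}
C\min(1,|k|/L)\,\big(E_*k^{-2}+|k|^{-4/3}\big).
\end{equation}
The operators $\chi^{(a)}$ commute with the evolution, and their squares add up to one. Moreover, a variance is at most the mean square deviation from any number, in particular from $\bar x$. Young's inequality and the triangle inequality now give
\begin{equation}\label{IMS}
\Big[\sum_{a\in I}\mu_aV(\psi^{(a)},T)\Big]^{1/2}\le V(\psi,T)^{1/2}+C\left(1+\frac{E_*\ln L}{L}\right).
\end{equation}

\subsection{Times shorter than the revival time}

In this subsection $\nu=T/(2\sqrt E)$ is bounded below by a fixed $\nu_0>0$, on which constants may depend, and $\epsilon=\sqrt T/E\to0$. Note that $E^{-3/2}\le C\epsilon^2$. We first compute $V$ for localized states, then construct optimal ones, and finally reduce an arbitrary state to localized ones.

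\emph{Localized states.} Choose a level $a$ with $E_a\sim E$ and a phase $s_0$. Until Eq. (\ref{linear}) we write $E$ for $E_a$, and we set $\omega=\omega_a$ and $\beta=\omega^2/2E$. On the circle, let $H$ multiply $e^{2\pi ins}$ by $E_n$, with $E_n=0$ for $n\le0$, and define
\begin{equation}
K=n-a,\qquad W=e^{2\pi i(s-s_0)}-1,\qquad S=\sin2\pi(s-s_0).
\end{equation}
Suppose that $f=J\psi$ is normalized, contains only levels with $|K|\le L$, and satisfies
\begin{equation}\label{loc}
\|W^2f\|\le\delta^2,\qquad 1/\delta\le L\le\delta E^2/T,\qquad\delta\to0 .
\end{equation}
Then $\|Wf\|\le\delta$ and $LE^{-3/2}\le C\delta$.

Let $\varphi=s_0+\omega t/2\pi$. The Heisenberg evolution of $w=e^{2\pi i(s-\varphi)}-1$ is exactly
\begin{equation}
W_t=W+(1+W)Z,\qquad Z=e^{it(\omega_n-\omega)}-1 .
\end{equation}
For $|K|\le L+2$ and $0\le t\le T$, Eq. (\ref{gaps}) gives
\begin{equation}
Z=-i\beta tK+O(\delta^2)=O(\delta),\qquad Z(n)-Z(n-1)=O(\delta^2),\qquad H=E+\omega K+O(E\delta^2).
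\end{equation}
For any function $Y$ of $n$ we have $WY(n)=Y(n-1)W+Y(n-1)-Y(n)$. Hence $\|WZf\|\le C\delta^2$ and $\|WKf\|\le CL\delta$. Together with $W=iS-|W|^2/2$, this yields
\begin{equation}\label{Wt}
W_tf=i(S-\beta tK)f+O(\delta^2),\qquad\|W_t^2f\|\le C\delta^2,\qquad\omega\|W_tKf\|\le CE\delta^2 .
\end{equation}

Let $d$ be the distance from $\varphi$ to the nearest integer. On the whole circle,
\begin{equation}\label{Taylor}
|X(s)-X(\varphi)|\le C|w|,\qquad\Big|X(s)-X(\varphi)-\frac{2q}{\pi i}\,w\Big|\le\frac{C|w|^2}{d}.
\end{equation}
The second bound is Taylor's formula when $s$ lies within $d$ of $\varphi$, and it follows from the first otherwise. In (\ref{rotor}) we apply the second bound to the term $Ef$ of $Hf$, and the first to the term $\omega Kf$. By (\ref{Wt}), the evolved position acts on $f$ as
\begin{equation}
EX(\varphi)+\frac{2Eq}{\pi}(S-\beta tK)+\omega X(\varphi)K,
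\end{equation}
with an error $O(1+E\delta^2/d)$. The coefficient of $K$ is $\omega b$, with $b$ as in (\ref{b}). Thus
\begin{equation}\label{linear}
\Delta x(t)=\Delta\Big(\frac{2E}{\pi}\,qS+\omega bK\Big)+O\Big(1+\frac{E\delta^2}{d}\Big),
\end{equation}
where the right side is evaluated in $f$. The first bound in (\ref{Taylor}) alone gives $\Delta x\le C(1+E\delta)$ at all $t\in[0,T]$.

The time average of the variance on the right of (\ref{linear}) is $\mathrm{tr}(\mathsf G\Sigma)$. Here $\mathsf G$ is the Gram matrix of the two coefficients and $\Sigma$ is the covariance matrix of $S$ and $K$. Since $[S,K]=i\cos2\pi(s-s_0)$, the uncertainty relation gives $\det\Sigma\ge1/4-O(\delta^2)$. Using $\omega T/2\pi\sim\nu$, we obtain
\begin{equation}\label{trace}
\mathrm{tr}(\mathsf G\Sigma)\ge2\sqrt{\det\mathsf G\,\det\Sigma}\ge(1-o(1))\,T\sqrt{D(\nu)}/\nu .
\end{equation}

Assume that $E\delta^2=o(\sqrt T)$. At the times with $d\ge d_0$, for fixed $d_0>0$, the error in (\ref{linear}) is $o(\sqrt T)$. The remaining times are a fraction $O(d_0)$ of the interval. Since $q$ and $b/\nu$ are bounded and $\Gamma\ge c\nu^2$, omitting them changes $\det\mathsf G$ by a factor $1-O(d_0)$. Letting $d_0\to0$ last, we find
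\begin{equation}\label{lowloc}
V(\psi,T)\ge(1-o(1))\,T\sqrt{D(\nu)}/\nu ,
\end{equation}
uniformly in $s_0$ and in the states that satisfy (\ref{loc}).

\emph{Optimal states.} Let $E_a$ be the level nearest to $E$, and let $s_0$ minimize $\Gamma(\omega T/2\pi,s_0)$. Take
\begin{equation}\label{trial}
c_n\propto u\big(\epsilon(n-a)\big)\,e^{-2\pi ins_0},
\end{equation}
where $u$ is now smooth, even and compactly supported. Then (\ref{loc}) holds with $L$ of order $1/\epsilon$ and $\delta=C\epsilon$. Also $\bar E=E_a+O(1/T)$, so the state is admissible. The times with $d<d_0$ contribute $O(d_0T)$ to $V$, because $\Delta x\le C\sqrt T$.

By convergence of Riemann sums, the covariance matrix of $(S/\epsilon,\epsilon K)$ tends to that of the canonical pair $(i\partial_y,y)$ in the state $u(y)$. The coefficients of these two operators in (\ref{linear}) are asymptotically $\sqrt T\,2q/\pi$ and $\sqrt T\,\pi b/2\nu$. Every sequence has a subsequence along which their Gram matrix, divided by $T$, has a positive definite limit. The ground state of the corresponding quadratic form in $(i\partial_y,y)$ is an even complex Gaussian, and it gives equality in (\ref{trace}). Approximating it by $u$ shows that the right side of (\ref{lowloc}) is asymptotically attained. In particular $M\le CT$.

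\emph{Arbitrary states.} For the lower bound we may now assume $V\le CT$. Equation (\ref{tail}) with $R=1$ gives $\langle|H-\bar E|\rangle\le C\epsilon E$. We apply (\ref{IMS}) with $L=\lceil\epsilon^{-4/3}\rceil$ and $I=\{a:|E_a-E|\le\sqrt\epsilon\,E\}$. Each window has energy width $O(\epsilon^{2/3}E)$, so $\sum_{a\in I}\mu_a\to1$. The error in (\ref{IMS}) is $o(\epsilon E)=o(\sqrt T)$. It is therefore enough to prove (\ref{lowloc}) uniformly for $f=J\psi^{(a)}$ with $a\in I$.

It remains to localize the phase. Let $\chi'_r$ be the window of width $L'=\lceil\epsilon^{-3/4}\rceil$, and put
\begin{equation}
f_{s_0}=\sum_r\chi'_r\,e^{2\pi ir(s-s_0)}f .
\end{equation}
Parseval's identity in $s_0$ gives, for any operator $B$ independent of $s_0$,
\begin{equation}\label{Pars}
\int_0^1\|Bf_{s_0}\|^2ds_0=\sum_r\chi_r'^2\,\|Be^{2\pi irs}f\|^2,\qquad\int_0^1\|W^2f_{s_0}\|^2ds_0\le\frac{C}{L'^4}\le C\epsilon^3 .
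\end{equation}
In particular $\|f_{s_0}\|^2ds_0$ is a probability measure. By Markov's inequality, outside a set of probability $O(\epsilon^{1/3})$ the normalized $f_{s_0}$ satisfies (\ref{loc}) with $\delta=3\epsilon^{2/3}$ and width $L+L'$. Since $E\delta^2=o(\sqrt T)$, these states obey (\ref{lowloc}).

Now take $B=e^{itH}Xe^{-itH}H-\bar x$, where $\bar x$ is the mean position of $\psi^{(a)}$ at time $t$. Conjugation by $e^{2\pi irs}$ replaces the entry $X_kE_le^{it(E_n-E_l)}$ by $X_kE_{l+r}e^{it(E_{n+r}-E_{l+r})}$. For $|l-a|\le L$ and $|r|\le L'$ the change is at most
\begin{equation}
C|X_k|\,E\,\big[\min(1,\epsilon^2L'|k|)+\epsilon^2L'\big].
\end{equation}
For $|k|\le a/4$ this follows from (\ref{gaps}). For larger $|k|$ the minimum equals one, and no estimate of the phase is needed. The sum over $k$ is $O(E\epsilon^{5/4}|\ln\epsilon|)=o(\sqrt T)$.

By (\ref{rotor}) and (\ref{Pars}), the square root of the mean of $V$ over the normalized states $f_{s_0}$ is therefore at most $V(\psi^{(a)},T)^{1/2}+o(\sqrt T)$. So (\ref{lowloc}) holds for $\psi^{(a)}$, and hence for $\psi$.

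We have proved that \emph{if $E\to\infty$, $\nu=T/(2\sqrt E)\ge\nu_0$ and $T/E^2\to0$, then}
\begin{equation}\label{short}
M(E,T)\sim\frac{\sqrt{D(\nu)}}{\nu}\,T .
\end{equation}
In physical units the factor $T$ becomes $\hbar T/2m$, and (\ref{D}) gives (\ref{main1}).

\subsection{Times longer than the revival time}

Let now $T/E^2\to\infty$. Consider first a state on the levels $|n-a|\le L$, with $L$ fixed, $E_a$ of order $E$, and populations $w_n=|c_n|^2$. With $\omega$ and $\beta$ as before, (\ref{gaps}) gives
\begin{equation}
E_n-E_l=\omega k-\tfrac12\beta k(n+l-2a-1)+O(E_a^{-7/2}).
\end{equation}
We average over any interval of length $2\pi/\beta\sim4E_a^2/\pi$. The off-diagonal terms of $\langle x^2\rangle$ have frequencies of at least $\omega/2$, so its average is $E_a^2[8/15+o(1)]$.

In $\langle x\rangle^2=|\sum x_{nl}\,c_n^*c_l\,e^{i(E_n-E_l)t}|^2$, two terms with different $k$ have frequencies at least $\omega/2$ apart. Two distinct terms with the same $k\ne0$ have frequencies that differ by a nonzero integer multiple of $\beta$, up to $o(\beta)$. Both kinds of cross terms average to $o(E_a^2)$. The terms with $k=0$ add up to $E_a[2/3+o(1)]$. Since the number of such intervals in $[0,T]$ tends to infinity,
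\begin{equation}\label{VF}
V=E_a^2\left[\frac4{45}-\frac4{\pi^4}F(w)+o(1)\right],\qquad F(w)=\sum_{n\neq l}\frac{w_nw_l}{(n-l)^4},
\end{equation}
uniformly over these states.

We maximize $F$ by moving weight within the support, as Motzkin and Straus did for graphs \cite{MS}. Two adjacent levels with equal weights give $F=1/2$, while a support with no adjacent levels gives $F\le1/16$. So a maximizer occupies some pair $n,n+1$.

Suppose that it also occupies a level $l$ adjacent to neither. Vary $(w_n,w_{n+1},w_l)$ in the direction $(1,1,-2)$, which is allowed with both signs. The quadratic term of $F$ in this direction is at least $2-4(2^{-4}+3^{-4})>0$, and this contradicts maximality. Applying the argument to every occupied adjacent pair shows that at most three consecutive levels are occupied.

If the two outer levels have total weight $\sigma$, then
\begin{equation}
F\le2\sigma(1-\sigma)+\frac{\sigma^2}{32}\le\frac{32}{63},
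\end{equation}
with equality for $w=(16,31,16)/63$. Thus the least value of the bracket in (\ref{VF}) tends to
\begin{equation}
\Phi=\frac4{45}-\frac{128}{63\pi^4}\approx0.0680 .
\end{equation}
Centering these three levels at the level nearest to $E$ gives $M\le(\Phi+o(1))E^2$.

For an arbitrary state we may therefore assume $V\le E^2$. Fix $R$ and $L$, and let $I=\{a:E/R\le E_a\le2RE\}$. By (\ref{tail}) and Markov's inequality, the levels above $R\bar E$ contribute at most $CE/\sqrt R+o(E)$ to the mean energy. The levels below $2E/R$ contribute at most $2E/R$. Hence
\begin{equation}
\Big[\sum_{a\in I}\mu_aE_a^2\Big]^{1/2}\ge\sum_{a\in I}\mu_aE_a\ge E\big[1-C/\sqrt R-o(1)\big].
\end{equation}
Equations (\ref{IMS}) and (\ref{VF}) then give
\begin{equation}
\frac{\sqrt V}{E}\ge\sqrt\Phi\left(1-\frac C{\sqrt R}\right)-\frac{CR\ln L}{L}-o(1),
\end{equation}
with $C$ independent of $R$ and $L$. We let $E$, then $L$, then $R$ tend to infinity. This proves that \emph{if $E\to\infty$ and $T/E^2\to\infty$, then}
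\begin{equation}\label{long}
M(E,T)\sim\Phi E^2 ,
\end{equation}
which is (\ref{main2}).

Finally, let $T$ be comparable with $E^2$. An eigenstate shows that $M\le CE^2$. The admissible states are invariant under the evolution, so cutting $[0,T]$ into intervals of length $T'\le T$ gives $M(E,T)\ge M(E,T')/2$. If $M(E,T)$ were $o(E^2)$, we could choose $T'\ge\sqrt E$ with $M(E,T)\ll T'\ll E^2$ and contradict (\ref{short}). Thus, for large $E$ and every $T\ge2\nu_0\sqrt E$,
\begin{equation}\label{order}
c\min(T,E^2)\le M(E,T)\le C\min(T,E^2).
\end{equation}

\section{Discussion}

We have extended the momentous description of the falling particle to the full bouncing motion. The solution of \cite{CHV} is the case $j=0$ of (\ref{Heis}) for the second moments. Equations (\ref{dx}) and (\ref{dp}) replace its periodic continuation and give analytic form to the numerical observations of \cite{DR}. Equation (\ref{alltimes}) holds with no restriction on time.

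The optimization settles how long the particle can be said to have a trajectory. By (\ref{order}), there are states whose band is on average negligible compared with the height of the bounce if and only if $T\ll T_r$. A Gaussian of width comparable with $l_g$ collapses after a number of bounces of order $z/l_g$ \cite{Julio,DR}. The states (\ref{trial}) stay narrow for any number of bounces that is small compared with $(z/l_g)^{3/2}$, and no state does better.

It is worth comparing with free fall. There $G^{0,2}=c_0t^2/m^2+2c_1t/m+c_2$, with $c_0c_2-c_1^2\ge\hbar^2/4$ \cite{CHV}. The least time average is $\hbar T/(2\sqrt3\,m)$, and it is reached by a contractive state of the kind studied in \cite{Yuen,Roy}. Equation (\ref{main1}) lies below this value by a factor $\sqrt3$ for one period and by a factor tending to $3$ for many. A static mirror thus allows better localization than any preparation of a freely falling particle.

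At long times, eigenstates and collapsed packets have a width close to $2z/\sqrt{45}\approx0.298\,z$ \cite{DR}. Equation (\ref{main2}) shows that coherence can lower the root mean square width to $0.261\,z$, and no further.

Our optimal values are asymptotic, and we have not evaluated the constants in the error terms. In the crossover, where $T$ is comparable with $T_r$, we have determined $M$ only up to a constant factor.

\begin{thebibliography}{99}
\bibitem{Balle} L. E. Ballentine and S. M. McRae, Phys. Rev. A {\bf 58}, 1799 (1998).
\bibitem{Bojo} M. Bojowald and A. Skirzewski, Rev. Math. Phys. {\bf 18}, 713 (2006).
\bibitem{CHV} G. Chac\'on-Acosta, H. H. Hern\'andez-Hern\'andez and M. Vel\'azquez, {\it Effective Quantum Mechanics of a falling particle}, arXiv:1904.06597.
\bibitem{DLMF} F. W. J. Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
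\bibitem{Good} D. M. Goodmanson, Am. J. Phys. {\bf 68}, 866 (2000).
\bibitem{BR} M. Belloni and R. W. Robinett, J. Phys. A {\bf 42}, 075203 (2009).
\bibitem{Julio} J. Gea-Banacloche, Am. J. Phys. {\bf 67}, 776 (1999).
\bibitem{DR} M. A. Doncheski and R. W. Robinett, Am. J. Phys. {\bf 69}, 1084 (2001), arXiv:quant-ph/0307046.
\bibitem{MM} S. V. Mousavi and S. Miret-Art\'es, {\it Scaled quantum theory. The bouncing ball problem}, arXiv:2410.10351.
\bibitem{Sung} E. J. Sung, B. Koch, T. Jenke, H. Abele and D. I. Bondar, {\it Generalized Boundary Conditions for the qBounce Experiment}, arXiv:2510.15341.
\bibitem{Iva} O. Ivanovici, {\it Strichartz and dispersive estimates for quantum bouncing ball model}, arXiv:2510.01779, and references therein.
\bibitem{GRC} J. Guyomard, S. Reynaud and P. Clad\'e, {\it Image Theory for the Single Bounce Quantum Gravimeter}, arXiv:2512.03953.
\bibitem{TV} A. S. Trushechkin and I. V. Volovich, {\it Semiclassical description of collapses and revivals of quantum wave packets in bounded domains}, arXiv:1304.2332.
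\bibitem{Yuen} H. P. Yuen, Phys. Rev. Lett. {\bf 51}, 719 (1983).
\bibitem{Roy} S. M. Roy, {\it Rigorous Quantum Limits on Monitoring Free Masses and Harmonic Oscillators}, arXiv:1711.10261.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, {\it Schr\"odinger Operators} (Springer, 1987), Sec. 3.1.
\bibitem{MS} T. S. Motzkin and E. G. Straus, Canad. J. Math. {\bf 17}, 533 (1965).
\end{thebibliography}

\end{document}
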